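\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Expect}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\def\bigO{{\sf O}}
\def\pubar{{\overline p}}
\def\plbar{{\underline p}}
\def\abar{{\overline a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of Uniform Learning]{\bf A Short Proof of Uniform Learning\\ with a Linear Demand Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the main theorem of Cho and Libgober (2022): a monopolist who fits a linear demand curve by constant gain least squares finds the optimal price and quantity, with exponentially small failure probability, uniformly over a class of demand curves with increasing hazard rate. We track the profit that the monopolist believes he would lose by charging the truly optimal price. One identity shows that this perceived loss decays at a rate that does not depend on the demand curve. The identity applies directly to the recursion, so the proof needs no limiting differential equation, and its only outside ingredient is the Azuma--Hoeffding inequality. The proof also accounts for resets of the estimator and allows the optimal price to be a corner solution.\\[2pt]
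\noindent{\sc Keywords.} Monopoly Pricing, Misspecification, Uniform Learnability, Least Squares Learning, Lyapunov Function
\end{abstract}

\maketitle

\section{Introduction}

A seller who fits a straight line to a curved demand function is wrong about sales at almost every price. He may nevertheless find the best price. Theorem 4.1 of Cho and Libgober (2022), henceforth CL, makes this quantitative. It asserts that a recursive least squares algorithm with gain $a$ reaches accuracy $\mu$ after about $\log(1/\mu)/a$ periods, and that the probability of failure is exponentially small in the number of periods, uniformly over the admissible demand curves. Our objective is a simpler proof of this theorem.

The argument rests on the seller's \emph{perceived loss}: the amount by which, according to his own fitted line, the truly optimal price falls short of the price he prefers. It differs from the original proof in three respects.

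First, a single identity replaces the stability analysis. The drift of the perceived loss equals minus the loss itself, plus a term that the hazard rate condition makes non-positive. The rate of decay is therefore the same for every demand curve.

Second, we work with the recursion itself. There is no continuous time interpolation, no passage to a limit, and no comparison with the solution of a differential equation. Probability enters once, to bound the accumulated noise.

Third, we use less. The Lipschitz condition on the density serves only to bound the density from above. We need neither compactness of the class of demand curves nor the first order condition at the optimum.

Two points about scope should be stated at once. The algorithm we analyze is the formal updating scheme of CL. We specify the set and the reset point that they leave to the designer, and we leave out their auxiliary rule for periods in which everybody or nobody buys, with which the theorem is false (Section \ref{sec: reading}). Also, our threshold $\abar$ for the gain satisfies their bound $\abar=\bigO(\mu/\log(1/\mu))$ but is of smaller order. For all larger gains in $(0,1)$ we obtain the inequality with a leading factor of $4$.

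Section \ref{sec: literature} discusses earlier work. Section \ref{sec: description} sets out the market, and Section \ref{sec: construction} gives the algorithm and the theorem. Section \ref{sec: heuristics} explains the idea informally. Section \ref{sec: gain} shows that our exponent is optimal up to logarithms, and Section \ref{sec: conclusion} concludes. The complete proof of the theorem is Appendix \ref{app: main}.

\section{Literature Review}
\label{sec: literature}

The closest work is CL, to whom the model, the algorithm, the theorem and the mean dynamics are due. Their proof follows the differential equation method of stochastic approximation. It splits the estimation error into a deterministic trajectory, a Riemann residual and a martingale. It bounds the speed of the trajectory by separate arguments near to and far from the optimum, and it sets the resets aside. We retain their use of the Azuma--Hoeffding inequality and use none of their lemmas. Our comparisons are with the 2022 preprint. The journal version (Cho and Libgober (2025)) recasts the problem in terms of approximately dominant algorithms, and we have not examined its proof.

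A second line of work studies linear models that are refitted in batches. Besbes and Zeevi (2015) showed that such a procedure finds the optimal price of a non-linear demand curve under regularity conditions. Light and Wang (2026) treat competing sellers who adjust partially after each batch. These algorithms differ from the one considered here.

Several of our tools are borrowed. A payoff gap satisfying $\dot V\le -V$ is the classical device for best response dynamics in zero sum games (Harris (1998), Hofbauer and Sorin (2006)). The perceived loss is an analogue, which we have not seen applied to this problem. Subtracting the accumulated noise and then arguing path by path is standard in stochastic approximation (Kushner and Clark (1978)). The representation of a regression slope as an average of derivatives appears in Yitzhaki (1996). The bound $q^*\ge 1/e$ in Lemma \ref{lm: hazard} is well known (e.g., Hartline, Mirrokni and Sundararajan (2008)).

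\section{Description}
\label{sec: description}

\subsection{Demand}

In each period $t=1,2,\ldots$ the seller posts a price $p_t$ to $N$ new buyers with independent valuations, and observes the fraction $q_t\in[0,1]$ who buy. Let $F$ be the average of the buyers' distribution functions and let $Q=1-F$. Given $p_t$ and the past, the mean of $q_t$ is $Q(p_t)$. Write
\[
b^*=\arg\max_p\, pQ(p)\qquad\text{and}\qquad q^*=Q(b^*).
\]

\subsection{What the Monopolist Knows}

Fix $0\le\plbar<\pubar<\infty$ and $\eta>0$. The seller knows only that $F$ belongs to the class ${\mathcal F}^\eta$ of distributions on $[\plbar,\pubar]$ whose density $f$ is positive and $\eta$-Lipschitz there, and whose hazard rate $f/Q$ is increasing. We set $f=0$ outside $[\plbar,\pubar]$. Fix any
\[
M\ge \frac{1}{\pubar-\plbar}+\eta(\pubar-\plbar).
\]
Since $f$ takes the value $1/(\pubar-\plbar)$ somewhere, $f\le M$. Thus $Q$ is $M$-Lipschitz on ${\mathbb R}$. Note also that $\pubar M\ge1$. The hazard rate matters only through the following facts, proved in Appendix \ref{app: prelim}.

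\begin{lemma}\label{lm: hazard}
For every $F\in{\mathcal F}^\eta$, the optimal price $b^*\in(0,\pubar)$ is unique, $1/e\le q^*\le Mb^*$, and
\begin{equation}
(p-b^*)\bigl(Q(p)-b^*f(p)\bigr)\le 0\qquad\forall p\in{\mathbb R}.
\label{eq: crossing}
\end{equation}
\end{lemma}

\section{Construction}
\label{sec: construction}

\subsection{Linear Recursive Algorithm}

The seller's model is $q=\beta_0+\beta_1p$. In period $t$ he charges
\[
p_t=b_t+\epsilon_t,\qquad b_t=-\frac{\beta_{0,t-1}}{2\beta_{1,t-1}}.
\]
The experiment $\epsilon_t$ is independent of the past and of the valuations. It is uniform on $[-\epsilon,\epsilon]$, with variance $\sigma^2=\epsilon^2/3$.\footnote{The proof works for any mean zero distribution on $[-\epsilon,\epsilon]$ whose variance is at least a fixed multiple of $\epsilon^2$, such as the two point distribution that CL also use.} He then computes
\begin{equation}
\beta_t=\beta_{t-1}+a
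\begin{bmatrix}1&b_t\\ b_t&b_t^2+\sigma^2\end{bmatrix}^{-1}
\begin{bmatrix}1\\ p_t\end{bmatrix}
\bigl(q_t-\beta_{0,t-1}-\beta_{1,t-1}p_t\bigr).
\label{eq: LSE}
\end{equation}
We describe a line by the coordinates $\theta=(x,s)=(\beta_0/2,-\beta_1)$. Its optimal price is $b(\theta)=x/s$, and it predicts sales $x$ at that price. The forecast and its target are therefore
\[
\varphi(\theta)=(b(\theta),x)\qquad\text{and}\qquad \varphi(\theta^*)=(b^*,q^*),\quad\text{where }\theta^*=(q^*,q^*/b^*).
\]

If \eqref{eq: LSE} would take the estimate out of a set ${\mathcal B}$, the estimate is \emph{reset} to a fixed point $\theta^\circ$. CL ask for a compact set ${\sf B}$ containing every target, a reset point in its interior, and a compact convex ${\mathcal B}$ with ${\sf B}$ in its interior. We take
\[
{\sf B}=\Bigl[\frac{\kappa}{2},\,\pubar M\Bigr]\times\Bigl[\frac{\kappa}{2\pubar},\,M\Bigr],\qquad 0<\kappa\le \frac1e,
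\]
which contains every $\theta^*$ by Lemma \ref{lm: hazard}. We choose $\theta^\circ$ in its interior so that the price $b^\circ=b(\theta^\circ)$ attracts buyers:
\begin{equation}
Q(b^\circ)\ge\kappa\qquad\forall F\in{\mathcal F}^\eta.
\label{eq: reset}
\end{equation}
For example, $\kappa=1/e$ and $\theta^\circ=(1/4,M/2)$ will do, since then $Q(b^\circ)\ge1-Mb^\circ=1/2$. Any other point of $(0,\infty)^2$ with $\inf_FQ(b^\circ)>0$ can be used after lowering $\kappa$ and raising $M$. The set ${\mathcal B}$ is any compact convex subset of $(0,\infty)^2$ with ${\sf B}$ in its interior, and the initial estimate $\theta_0\in{\mathcal B}$ is arbitrary.

\begin{theorem}[CL, Theorem 4.1]\label{thm: main}
For every $\mu>0$ there are $\epsilon,\tau,\rho,\abar>0$ such that, for every $a\in(0,\abar)$ and $T=\lceil\tau/a\rceil$,
\begin{equation}
\Prob\bigl(|\varphi(\theta_T)-(b^*,q^*)|>4\mu\bigr)\le e^{-\rho T}\qquad\forall F\in{\mathcal F}^\eta,\ \forall\theta_0\in{\mathcal B}.
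\label{eq: main}
\end{equation}
Moreover, the probability is at most $4e^{-2\rho T}$ for every $a\in(0,1)$. As $\mu\to0$,
\[
\epsilon\asymp\mu,\qquad \tau\asymp\log\frac1\mu,\qquad
\rho\asymp\frac{\mu^4}{\log^2(1/\mu)},\qquad
\abar\asymp\frac{\mu^4}{\log(1/\mu)}=\bigO\Bigl(\frac{\mu}{\log(1/\mu)}\Bigr),
\]
where $\asymp$ denotes equality up to constant factors.
\end{theorem}

\begin{proof}
See Appendix \ref{app: main}.
\end{proof}

Given $\lambda\in(0,1)$, the gain $a=\rho\tau/\log(4/\lambda)$ brings the failure probability below $\lambda$ in $\bigO\bigl(\mu^{-4}\log^2(1/\mu)\log(4/\lambda)\bigr)$ periods. Hence the algorithm uniformly learns ${\mathcal F}^\eta$ in the sense of CL.

\subsection{Relation to the Original Statement}
\label{sec: reading}

CL display the quantity forecast as true expected demand at the perturbed price, while their proof aims at convergence of both coefficients. Our proof covers either reading. It shows that $\theta_T=\theta^*+\bigO(\epsilon)$, which also gives $Q(b(\theta_T)+\epsilon_{T+1})=q^*+\bigO(\epsilon)$.

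Before stating their formal scheme, CL describe an auxiliary rule: when $q_t$ is $0$ or $1$, move the intercept down or up by $a$ and keep the slope. The mean dynamics in their proof are computed without this rule, and the theorem cannot hold with it. If $N=1$, the rule applies in every period, so the slope never takes a value other than its initial and reset values. The forecast $(b,x)$ is then confined to two rays through the origin, whereas $q^*/b^*$ takes a continuum of values over ${\mathcal F}^\eta$ when the support is $[0,1]$.\footnote{A bias remains for $N\ge2$. Let all valuations be uniform on $[0,1]$. At $\theta^*=(1/2,1)$, the forecast errors that the rule discards contribute $k(p)=p(1-p)^N-(1-p)p^N$ to the mean error at price $p$. The expected change in $s$ thus tends to $ak'(1/2)=-a(N-1)2^{1-N}\neq0$ as $\epsilon\to0$.} We therefore apply \eqref{eq: LSE} whatever the value of $q_t$.

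\section{Heuristics}
\label{sec: heuristics}

This section is motivation only. Ignore the noise and the resets, and let the experiments and the gain be infinitesimal. The seller then moves his line toward the tangent to the true demand curve at his current price $b=x/s$:
\[
\dot x=\frac{Q(b)+bf(b)}{2}-x,\qquad \dot s=f(b)-s.
\]
CL study the implied motion of the price, $\dot b=(Q(b)-bf(b))/(2s)$. Its speed depends on $F$ and on $s$, which makes a uniform bound laborious.

Consider instead the perceived loss. According to the fitted line, the price $p$ earns $p(2x-sp)$. Charging $b^*$ in place of $b$ thus appears to cost
\[
V=s\,(b-b^*)^2 .
\]
The seller cannot compute $V$, but we can differentiate it:
\[
\dot V=(f(b)-s)(b-b^*)^2+(b-b^*)\bigl(Q(b)-bf(b)\bigr)
=-V+(b-b^*)\bigl(Q(b)-b^*f(b)\bigr).
\]
By \eqref{eq: crossing}, $\dot V\le-V$ for every $F$. As long as $s$ is bounded away from zero, the price converges exponentially. The quantity forecast follows, because the fitted line is an average of tangents taken ever closer to $b^*$.

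In the proof we measure the distance from $b$ to an interval around $b^*$. A short interval absorbs the experiments and the noise. A long one shows that after a reset the price never rises appreciably above $\max\{b^\circ,b^*\}$, which rules out a second reset.

\section{The Size of the Gain}
\label{sec: gain}

The theorem of CL bounds $\abar$ from above, but their proof proposes a threshold of exact order $\mu/\log(1/\mu)$. For gains between our threshold and theirs we prove the bound $4e^{-2\rho T}$, and we do not claim it without the leading factor. The next result, which is not used in the proof of Theorem \ref{thm: main}, shows that no useful guarantee is available at gains of their order.

\begin{proposition}\label{pr: lower}
Let $[\plbar,\pubar]=[0,1]$ and let the buyers be identically distributed. There is a constant $C_\eta$ such that, for all small $\mu$ and all $T$, any algorithm that observes $T$ periods of posted prices and sales misses $b^*$ by more than $4\mu$ with probability at least $\frac14\exp(-C_\eta N\mu^4T)$ for some $F\in{\mathcal F}^\eta$.
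\end{proposition}

\begin{proof}
See Appendix \ref{app: lower}.
\end{proof}

Letting $a\to0$, we see that any $\rho$ for which \eqref{eq: main} holds is at most $C_\eta N\mu^4$. Our exponent is thus optimal in $\mu$ up to the factor $\log^2(1/\mu)$. At a gain of order $\mu/\log(1/\mu)$, the horizon $T$ is of order $\log^2(1/\mu)/\mu$. For every valid choice of $\rho$, the right side of \eqref{eq: main} then tends to $1$ as $\mu\to0$.

\section{Concluding Remarks}
\label{sec: conclusion}

The proof relies on two properties of demand: the density is bounded, and the hazard rate crosses the level $1/b^*$ at $b^*$, from below and only there. The theorem therefore extends to demand curves with these two properties whose hazard rate is not monotone, or whose density jumps. Whether a sum of perceived losses can play the same role when several sellers learn at once is a question we leave open.

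\appendix

\section{Proof of Theorem \ref{thm: main}}
\label{app: main}

The letter $C$ and the symbol $\bigO$ stand for constants that depend only on $M$, $\pubar$, $\kappa$ and ${\mathcal B}$, and may change from line to line. We take $\epsilon\le\epsilon_0$, where $\epsilon_0$ is small in terms of the same data. Set $\tau=8\log(1/\epsilon)$. For $a\in(0,1)$ and $T=\lceil\tau/a\rceil$ we have $\tau\le aT\le2\tau$.

\subsection{Preliminaries}
\label{app: prelim}

\begin{proof}[Proof of Lemma \ref{lm: hazard}]
The hazard rate $h=f/Q$ is non-decreasing on $[0,\pubar)$, so $ph(p)$ is non-decreasing, and strictly increasing where positive. Revenue vanishes at $0$ and $\pubar$, and its derivative is $Q(p)(1-ph(p))$ for $p\ne\plbar$. It therefore has a unique maximizer $b^*\in(0,\pubar)$, the point where $ph(p)$ crosses $1$. For $0\le p<p'<b^*$ we have $h(p)\le h(p')\le1/p'$, and so $h(p)\le1/b^*$. Likewise $h\ge1/b^*$ on $(b^*,\pubar)$. This is \eqref{eq: crossing} on $[0,\pubar)$, and elsewhere \eqref{eq: crossing} is immediate. Finally, $-\log q^*=\int_0^{b^*}h\le1$, and letting $p\downarrow b^*$ in $Q(p)\le b^*f(p)\le b^*M$ gives $q^*\le Mb^*$.
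\end{proof}

We next compute the mean update. The inverse matrix in \eqref{eq: LSE} maps $(1,p_t)$ to $(1-b_t\epsilon_t/\sigma^2,\ \epsilon_t/\sigma^2)$. So, unless there is a reset, $\theta_t=\theta_{t-1}+a\Delta_t$, where
\[
\Delta_t=z_t\Bigl(\frac12-\frac{b_t\epsilon_t}{2\sigma^2},\ -\frac{\epsilon_t}{\sigma^2}\Bigr),\qquad
z_t=q_t-x_{t-1}+s_{t-1}\epsilon_t,\qquad |\Delta_t|\le \frac{C}{\epsilon}.
\]
Let $\Expect_{t-1}$ denote expectation given the first $t-1$ periods, and put
\[
d_t=\Expect_{t-1}Q(p_t),\qquad
m_t=-\frac{\Expect_{t-1}[\epsilon_tQ(p_t)]}{\sigma^2}
=\Expect_{t-1}\Bigl[\frac{\epsilon_t^2}{\sigma^2}\int_0^1f(b_t+v\epsilon_t)\,dv\Bigr].
\]
The last equality uses $\Expect_{t-1}[\epsilon_tQ(b_t)]=0$. Thus $d_t$ is an average of $Q$, and $m_t$ is an average of $f$, over the window $W_t=[b_t-\epsilon,b_t+\epsilon]$. In particular,
\begin{equation}
0\le m_t\le M\qquad\text{and}\qquad |d_t-Q(p)|\le2M\epsilon\quad\forall p\in W_t.
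\label{eq: window}
\end{equation}
Since $\Expect_{t-1}z_t=d_t-x_{t-1}$, $\Expect_{t-1}[\epsilon_tz_t]=\sigma^2(s_{t-1}-m_t)$ and $b_ts_{t-1}=x_{t-1}$,
\begin{equation}
\Expect_{t-1}\Delta_t=\gamma_t-\theta_{t-1},\qquad\text{where}\quad
\gamma_t=\Bigl(\frac{d_t+b_tm_t}{2},\ m_t\Bigr).
\label{eq: mean}
\end{equation}

\subsection{Confidence}

The Azuma--Hoeffding inequality in its maximal form (Hoeffding (1963), Azuma (1967)) states that a real martingale with $X_0=0$ and increments bounded by $L$ satisfies $\Prob(\max_{t\le T}|X_t|\ge v)\le2\exp(-v^2/(2TL^2))$ for all $v>0$. Apply it, with $L=Ca/\epsilon$ and $v=\epsilon/2$, to both coordinates of
\[
S_t=a\sum_{k=1}^t(\Delta_k-\Expect_{k-1}\Delta_k).
\]
Using $a^2T\le4\tau^2/T$, we obtain a constant $C_0\ge1$ such that
\begin{equation}
\Prob\Bigl(\max_{t\le T}|S_t|>\epsilon\Bigr)\le4\exp\Bigl(-\frac{\epsilon^4}{Ca^2T}\Bigr)\le4e^{-2\rho T},
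\qquad \rho=\frac{\epsilon^4}{C_0\tau^2}.
\label{eq: azuma}
\end{equation}
We shall show that $4e^{-2\rho T}$ bounds the failure probability. If $a>\epsilon^2$, then $2\rho T\le4\epsilon^2/\tau\le1$, so the bound exceeds $1$ and there is nothing to prove. \emph{From now on, let $a\le\epsilon^2$ and fix a sample path with $\max_{t\le T}|S_t|\le\epsilon$.}

Divide the dates $0,\ldots,T$ into \emph{runs}, starting a new run at each reset. In a run that starts at date $r$, remove the noise by setting $y_t=\theta_t-(S_t-S_r)$. Then $y_r=\theta_r$ and $|y_t-\theta_t|\le2\epsilon$. By \eqref{eq: mean}, for $t>r$ in the run,
\begin{equation}
y_t=y_{t-1}+a(\gamma_t-\theta_{t-1})=(1-a)y_{t-1}+a\bigl(\gamma_t+\bigO(\epsilon)\bigr).
\label{eq: average}
\end{equation}
All $\theta_t$ and $y_t$ lie in a fixed compact convex subset of $(0,\infty)^2$, on which $b(\cdot)$ is Lipschitz. Fix a constant $K$ with $|b(\theta_t)-b(y_t)|\le K\epsilon$.

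\subsection{Convergence and Stability}

\begin{lemma}\label{lm: price}
Let $I\subset[0,\pubar]$ be a closed interval containing $b^*$. Throughout a run that starts at $r$,
\[
\dist(b(\theta_t),I)\le Ce^{-a(t-r)/4}\dist(b(\theta_r),I)+C\epsilon .
\]
\end{lemma}

\begin{proof}
Let $J$ be $I$ extended by $(K+1)\epsilon$ at both ends. For $y=(x,s)$, write $b=x/s$, let $c$ be the point of $J$ nearest to $b$, and put
\[
u=b-c,\qquad V(y)=su^2 .
\]
The gradient $\nabla V=(2u,\,-(b+c)u)$ is $C$-Lipschitz and of size $\bigO(|u|)$, and $\nabla V\cdot y=V$. Hence, at $y=y_{t-1}$,
\begin{equation}
\nabla V\cdot(\gamma_t-y)=-V+u\,(d_t-cm_t)+u\,(b_t-b)\,m_t .
\label{eq: identity}
\end{equation}
Since $b_t=b(\theta_{t-1})$, the last term is at most $KM\epsilon|u|$.

The middle term is at most $2M\epsilon|u|$. Indeed, if $u>0$, then $c$ and the whole window $W_t$ lie above $b^*$. By \eqref{eq: crossing} and \eqref{eq: window},
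\[
cf(p)\ge b^*f(p)\ge Q(p)\ge d_t-2M\epsilon\qquad\forall p\in W_t,
\]
and averaging gives $cm_t\ge d_t-2M\epsilon$. If $u<0$, then $c$ and $W_t$ lie below $b^*$, and in the same way $cm_t\le d_t+2M\epsilon$.

Taylor's formula, \eqref{eq: average} and \eqref{eq: identity} now give
\[
V(y_t)\le(1-a)V(y_{t-1})+Ca\epsilon|u|+Ca^2\le\Bigl(1-\frac a2\Bigr)V(y_{t-1})+Ca\epsilon^2,
\]
where we used $C\epsilon|u|\le su^2/2+C^2\epsilon^2/(2s)$ and $a\le\epsilon^2$. Therefore $V(y_t)\le e^{-a(t-r)/2}V(\theta_r)+C\epsilon^2$. Taking square roots proves the lemma.
\end{proof}

\begin{lemma}\label{lm: both}
Throughout a run that starts at $r$,
\begin{enumerate}
\item[(i)] $|\theta_t-\theta^*|\le C(e^{-a(t-r)/4}+\epsilon)$;
\item[(ii)] $\dist(\theta_t,{\sf B})\le C\epsilon$ if $\theta_r=\theta^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\delta_t=e^{-a(t-r)/4}+\epsilon$. Lemma \ref{lm: price} with $I=\{b^*\}$ gives $b(\theta_t)=b^*+\bigO(\delta_t)$. Fitted demand at $b^*$ is the linear function $\ell(x,s)=2x-sb^*$, and by \eqref{eq: window},
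\[
\ell(\gamma_t)=d_t+(b_t-b^*)m_t=q^*+\bigO(\delta_t).
\]
Applying $\ell$ to \eqref{eq: average} and iterating,
\[
|\ell(y_t)-q^*|\le Ce^{-a(t-r)}+Ca\sum_{k=r+1}^te^{-a(t-k)}\delta_k\le C\delta_t .
\]
Hence $x_t=\ell(\theta_t)-s_t(b(\theta_t)-b^*)=q^*+\bigO(\delta_t)$ and $s_t=x_t/b(\theta_t)=q^*/b^*+\bigO(\delta_t)$.

(ii) Lemma \ref{lm: price} with $I=[0,\max\{b^\circ,b^*\}]$ gives
\[
b(\theta_t)\le\max\{b^\circ,b^*\}+C\epsilon\le\pubar+C\epsilon .
\]
By \eqref{eq: reset} and $q^*\ge1/e\ge\kappa$, it follows that $\kappa-C\epsilon\le d_t\le1\le\pubar M$ for $t>r$. So $\gamma_t$ is within $C\epsilon$ of the rectangle $[\kappa/2,\pubar M]\times[0,M]$. This rectangle is convex and contains $y_r$. By \eqref{eq: average} and induction, $y_t$, and hence $\theta_t$, stays within $C\epsilon$ of it. The remaining bound is $s_t=x_t/b(\theta_t)\ge\kappa/(2\pubar)-C\epsilon$.
\end{proof}

\subsection{Combining the Pieces}

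Each proposed step has length $a|\Delta_t|\le C\epsilon$, and ${\sf B}$ is at positive distance from the complement of ${\mathcal B}$. So if $\theta_t$ is within $\bigO(\epsilon)$ of ${\sf B}$, there is no reset at $t+1$. By Lemma \ref{lm: both}(ii), there is at most one reset. For $t\ge T/2$ we have $e^{-at/4}\le\epsilon$. By Lemma \ref{lm: both}(i) and $\theta^*\in{\sf B}$, the first run therefore cannot end at a date in $[T/2,T)$.

Thus the run containing $T$ starts at some $r<T/2+1$, and Lemma \ref{lm: both}(i) yields $\theta_T=\theta^*+\bigO(\epsilon)$. Consequently $|\varphi(\theta_T)-(b^*,q^*)|\le C_1\epsilon$ for a constant $C_1$.

Choose $\epsilon=\min\{\epsilon_0,\mu/C_1\}$. By \eqref{eq: azuma}, the failure probability is at most $4e^{-2\rho T}$ for every $a\in(0,1)$. Let $\abar=\rho\tau/\log4$, which is less than $1$. For $a<\abar$ we have $e^{\rho T}\ge4$, and \eqref{eq: main} follows. The orders of $\epsilon$, $\tau$, $\rho$ and $\abar$ can be read from their definitions. \qed

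\section{Proof of Proposition \ref{pr: lower}}
\label{app: lower}

This is a standard two point argument. Fix a smooth function $g$ supported in $[-1,1]$, with $g(0)=0$, $g'(0)>0$ and $|g|,|g'|,|g''|\le\min\{\eta,1\}/10$. Let $w=60\mu/g'(0)$, and on $[0,1]$ define
\[
Q_0(p)=1-p,\qquad Q_1(p)=1-p+w^2g\Bigl(\frac{p-1/2}{w}\Bigr).
\]
For $w\le1/4$, the density $f_1=-Q_1'$ is positive and $\eta$-Lipschitz, and its hazard rate is increasing because $f_1^2+f_1'Q_1>0$. So both distributions belong to ${\mathcal F}^\eta$. Revenue under $Q_1$ has derivative $wg'(0)/2=30\mu$ at $1/2$, and its second derivative is at most $3$ in absolute value. The two optimal prices therefore differ by at least $10\mu$.

At any price, the Kullback--Leibler divergence of one buyer's decision under $Q_1$ from that under $Q_0$ is either zero or at most $(Q_1-Q_0)^2/(Q_0(1-Q_0))\le w^4$. By the chain rule, the laws $\Prob_1$ and $\Prob_0$ of the whole history satisfy ${\rm KL}(\Prob_1\|\Prob_0)\le NTw^4$. The Bretagnolle--Huber inequality (Lattimore and Szepesv\'ari (2020), Theorem 14.2) states that
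\[
\Prob_1(A)+\Prob_0(A^c)\ge\tfrac12\exp\bigl(-{\rm KL}(\Prob_1\|\Prob_0)\bigr)
\]
for every event $A$. Let $A$ be the event that the price forecast is within $4\mu$ of $1/2$. The algorithm fails on $A$ under $Q_1$ and on $A^c$ under $Q_0$, so one of the two failure probabilities is at least $\frac14\exp(-NTw^4)$. \qed

\begin{thebibliography}{99}

\bibitem{Azuma} Azuma, K. (1967): ``Weighted Sums of Certain Dependent Random Variables,'' \emph{T\^ohoku Mathematical Journal}, 19, 357--367.

\bibitem{BZ} Besbes, O., and A. Zeevi (2015): ``On the (Surprising) Sufficiency of Linear Models for Dynamic Pricing with Demand Learning,'' \emph{Management Science}, 61, 723--739.

\bibitem{CL22} Cho, I.-K., and J. Libgober (2022): ``Learning Underspecified Models,'' arXiv:2207.10140.

\bibitem{CL25} Cho, I.-K., and J. Libgober (2025): ``Learning Underspecified Models,'' \emph{Journal of Economic Theory}, article 106015.

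\bibitem{Harris} Harris, C. (1998): ``On the Rate of Convergence of Continuous-Time Fictitious Play,'' \emph{Games and Economic Behavior}, 22, 238--259.

\bibitem{HMS} Hartline, J., V. Mirrokni, and M. Sundararajan (2008): ``Optimal Marketing Strategies over Social Networks,'' in \emph{Proceedings of the 17th International Conference on World Wide Web}, 189--198.

\bibitem{Hoeffding} Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

\bibitem{HS} Hofbauer, J., and S. Sorin (2006): ``Best Response Dynamics for Continuous Zero-Sum Games,'' \emph{Discrete and Continuous Dynamical Systems, Series B}, 6, 215--224.

\bibitem{KC} Kushner, H. J., and D. S. Clark (1978): \emph{Stochastic Approximation Methods for Constrained and Unconstrained Systems}. Springer.

\bibitem{LS} Lattimore, T., and C. Szepesv\'ari (2020): \emph{Bandit Algorithms}. Cambridge University Press.

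\bibitem{LW} Light, B., and W. Wang (2026): ``Conjectural Variations in Competitive Dynamic Pricing: A Learning Foundation via Experimentation Design and Feedback Structure,'' arXiv:2602.12888.

\bibitem{Yitzhaki} Yitzhaki, S. (1996): ``On Using Linear Regressions in Welfare Economics,'' \emph{Journal of Business and Economic Statistics}, 14, 478--486.

\end{thebibliography}

\end{document}
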